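\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\title[Boundary values of Yang-Mills fields]{Boundary values of
Yang-Mills fields for the Bergman metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\Omega \subset \mathbb{C}^n$ be a smoothly bounded strictly
pseudoconvex domain and $D$ a Yang-Mills field for its Bergman
metric, smooth up to the boundary. We give a short proof of the
theorem of Barletta, Dragomir and Urakawa on the boundary values
$D_b$ of $D$. Testing the Yang-Mills equations against a $1$-form
supported in a thin shell shows that the gradient of the pseudo
Yang-Mills functional at $D_b$ is $(n-2)$ times the restriction of
$i_N R^D$ to the Levi distribution $H(\partial \Omega )$. Hence, for
$n \geq 3$, $D_b$ is a pseudo Yang-Mills field if and only if
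$i_N R^D = 0$ on $H(\partial \Omega )$. The hypothesis
$i_T R^{D_b} = 0$ is not needed. For $n = 2$ we show that $D_b$ is
always a pseudo Yang-Mills field, and that the ``only if'' part of
the original statement is false.
\end{abstract}
\maketitle

\section{Introduction}
Yang-Mills fields on a compact strictly pseudoconvex CR manifold $M$
were first studied by H. Urakawa, \cite{kn:Ura}, with respect to the
Webster metric. Later E. Barletta \& S. Dragomir \& H. Urakawa,
\cite{kn:BDU}, introduced a functional $\mathcal{PYM}$ which involves
only the restriction of the curvature to the Levi distribution
$H(M)$, and called its critical points {\em pseudo Yang-Mills
fields}. Their first main result, which is our subject, concerns the
boundary $M$ of a strictly pseudoconvex domain $\Omega \subset
\mathbb{C}^n$. With the notations of section 2 it reads as follows
(cf. Theorem 1 in \cite{kn:BDU}).
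\begin{itemize}
\item[$(*)$] {\em If $D$ is a Yang-Mills field for the Bergman metric
of $\Omega$, whose boundary values satisfy $i_T R^{D_b} = 0$, then
$D_b$ is a pseudo Yang-Mills field precisely when $i_N R^D$ vanishes
on $H(M)$.}
\end{itemize}
The proof in \cite{kn:BDU}, the only one known to us, follows the
method of C.R. Graham \& J.M. Lee, \cite{kn:GrLe}. One constructs the
Graham-Lee connection near $M$ and expresses through it every
component of the Levi-Civita connection of the Bergman metric. One
then substitutes into the Yang-Mills equations, passes to the
boundary, and compares the outcome with the Euler-Lagrange equations
of $\mathcal{PYM}$.

We show that none of these linear connections is needed, nor are the
Euler-Lagrange equations. Both notions in $(*)$ are variational, and
the two first variations may be compared directly. We extend a
variation of $D_b$ to $\Omega$, cut it off to a shell of width
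$\epsilon$ near $M$, and let $\epsilon \to 0$. The Bergman metric is
never differentiated, so its leading term suffices. The only result
we quote is the expansion of the Bergman kernel due to C. Fefferman,
\cite{kn:Fef}, on which \cite{kn:BDU} relies as well.

One correction is necessary. The statement $(*)$ is made in
\cite{kn:BDU} with no restriction on $n$, but its ``only if'' part is
false for $n = 2$, as we show by an example in section 5. All the
rest of $(*)$ is proved in section 4, without the assumption
$i_T R^{D_b} = 0$.

Let us indicate what is owed to earlier work. For horizontal
variations, our identity (\ref{e:main}) is a weak form of the
pointwise identity reached in section 4 of \cite{kn:BDU}, where the
factor $n-2$ is already present. Weak formulations were used for
boundary values of Bergman-harmonic maps of balls by E. Barletta \&
S. Dragomir, \cite{kn:BaDr}. On conformally compact manifolds, A.R.
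Gover \& E. Latini \& A. Waldron \& Y. Zhang, \cite{kn:GLWZ}, obtain
analogous constraints on the normal part of the curvature, and extract
boundary functionals from the divergent terms of the Yang-Mills
action. The rescaled frame in section 4 is the customary one for
metrics of Bergman type (cf. C.L. Epstein \& R.B. Melrose \& G.A.
Mendoza, \cite{kn:EMM}).

\section{Statement of main results}
Let $\Omega = \{ z \in U : \varphi (z) < 0 \} \subset \mathbb{C}^n$
be a bounded strictly pseudoconvex domain, where $U \supset
\overline{\Omega}$ is open, $\varphi \in C^\infty (U)$, and $d \varphi
\neq 0$ along $M = \partial \Omega$. Any such defining function is
allowed. We set
\[ \theta = \frac{i}{2} (\overline{\partial} - \partial ) \varphi ,
\qquad \Psi = \theta \wedge (d \theta )^{n-1} . \]
Let $T$ be the characteristic direction of $(M , \theta )$ and $N =
- J T$, where $J$ is the complex structure of $\mathbb{C}^n$. Let $g$
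be the Bergman metric of $\Omega$.

Let $(F,h) \to U$ be a Hermitian vector bundle and $E$ its restriction
to $M$. We write $\mathcal{C}(F,h)$ for the space of smooth
connections $D$ with $D h = 0$, and ${\rm Ad}(F)$ for the bundle of
skew-Hermitian endomorphisms. (In \cite{kn:BDU} the bundle $F$ is
holomorphic. This plays no role, as $D$ is not required to be
compatible with the holomorphic structure.) Each $D \in
\mathcal{C}(F,h)$ induces a connection $D_b \in \mathcal{C}(E,h)$, its
{\em boundary values}. We say that $D_b$ is a {\em pseudo Yang-Mills
field} if it is a critical point on $\mathcal{C}(E,h)$ of
\[ \mathcal{PYM}(D_b ) = \frac{1}{2} \int_M \langle R^{D_b} , R^{D_b}
\rangle_H \, \Psi . \]
Here $\langle \; , \; \rangle_H$ is the inner product, with respect to
the Levi form, of the restrictions of two forms to $H(M)$ (cf. section
3). When $n = 1$ one has $H(M) = (0)$ and $(*)$ holds trivially, so we
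assume $n \geq 2$.

\begin{theorem}\label{t:1}
Let $D \in \mathcal{C}(F,h)$ be a Yang-Mills field on $(\Omega , g)$.
Then, for every ${\rm Ad}(E)$-valued $1$-form $\beta$ on $M$,
\begin{equation}\label{e:main}
\frac{d}{dt} \{ \mathcal{PYM}(D_b + t \beta ) \}_{t=0} = (n-2) \int_M
\langle i_N R^D , \beta \rangle_H \, \Psi .
\end{equation}
Consequently {\rm i)} if $n \geq 3$ then $D_b$ is a pseudo Yang-Mills
field if and only if $i_N R^D = 0$ on $H(M)$, and {\rm ii)} if $n = 2$
then $D_b$ is always a pseudo Yang-Mills field.
\end{theorem}

Theorem \ref{t:1} contains $(*)$ for $n \geq 3$ and the ``if'' part of
$(*)$ for $n = 2$. The remaining implication is disproved by

\begin{theorem}\label{t:2}
There exist a smoothly bounded strictly pseudoconvex domain $\Omega
\subset \mathbb{C}^2$ and a Yang-Mills field $D$ on $(\Omega , g)$, in
the trivial holomorphic line bundle over a neighborhood of
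$\overline{\Omega}$, such that $R^{D_b} = 0$ while the restriction of
$i_N R^D$ to $H(M)$ is nowhere zero.
\end{theorem}

\section{CR and pseudohermitian geometry}
We use the convention $(\alpha \wedge \beta )(X,Y) = \alpha (X) \beta
(Y) - \alpha (Y) \beta (X)$. Other conventions multiply the metrics
and norms by constants, which affects neither Yang-Mills nor pseudo
Yang-Mills fields. Since $\partial \varphi = \frac{1}{2} \, d \varphi
+ i \theta$ has type $(1,0)$,
\begin{equation}\label{e:J}
\theta \circ J = \tfrac{1}{2} \, d \varphi , \qquad d \varphi \circ J
= - 2 \theta .
\end{equation}
Also $d \theta = i \, \partial \overline{\partial} \varphi$, so that
$G(X,Y) = (d \theta )(X , J Y)$ is symmetric and $J$-invariant.

Let us set $\rho = - \varphi$ and $H = {\rm Ker}(d \varphi ) \cap {\rm
Ker}(\theta )$. By strict pseudoconvexity there is $\delta_0 > 0$ such
that, on the compact collar $V = \{ z \in \overline{\Omega} : \rho (z)
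\leq \delta_0 \}$, one has $d \varphi \neq 0$ and $G$ is positive
definite on $H$. Each level set $M_\delta = \{ z \in V : \rho (z) =
\delta \}$, $0 \leq \delta \leq \delta_0$, then has Levi distribution
$H$, Levi form $G|_H$, contact form $\theta$, and volume form $\Psi$,
by which we orient it.

The characteristic directions of the level sets make up a smooth
vector field $T$ on $V$, determined by $d \varphi (T) = 0$, $\theta
(T) = 1$ and $(d \theta )(T , H) = 0$. Again we put $N = - J T$. By
(\ref{e:J}) and $J H = H$,
\begin{equation}\label{e:TN}
d \varphi (N) = 2, \qquad \theta (N) = 0, \qquad G(T,H) = G(N,H) = 0.
\end{equation}
Thus every tangent vector decomposes as $X = X_H + \theta (X) T +
\frac{1}{2} \, d \varphi (X) N$ with $X_H \in H$.

Let $\{ X_a : 1 \leq a \leq 2n-2 \}$ be a local $G$-orthonormal frame
of $H$ with $X_{2k} = J X_{2k-1}$. We give ${\rm Ad}(F)$ the inner
product $\langle P , Q \rangle = - {\rm trace}(P Q)$. For ${\rm
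Ad}(F)$-valued $1$-forms and $2$-forms, respectively, we set
\[ \langle \beta , \beta^\prime \rangle_H = \sum_a \langle \beta (X_a
) , \beta^\prime (X_a ) \rangle , \qquad \langle \alpha ,
\alpha^\prime \rangle_H = \sum_{a < b} \langle \alpha (X_a , X_b ) ,
\alpha^\prime (X_a , X_b ) \rangle . \]
The inner product $\langle \; , \; \rangle_g$ is defined in the same
way, with a $g$-orthonormal frame of the whole tangent bundle.

As $R^{D_b + t \beta} = R^{D_b} + t \, d^{D_b} \beta + O(t^2 )$, we
have
\begin{equation}\label{e:var}
\frac{d}{dt} \{ \mathcal{PYM}(D_b + t \beta ) \}_{t=0} = \int_M
\langle R^{D_b} , d^{D_b} \beta \rangle_H \, \Psi .
\end{equation}
As $\delta^D$ is the formal adjoint of $d^D$, the Yang-Mills equations
$\delta^D R^D = 0$ on $(\Omega , g)$ mean that
\begin{equation}\label{e:ym}
\int_\Omega \langle R^D , d^D \eta \rangle_g \; d \, {\rm vol}(g) = 0
\end{equation}
for every ${\rm Ad}(F)$-valued $1$-form $\eta$ with compact support in
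$\Omega$.

\section{Boundary values of Yang-Mills fields}
Let $K(z)$ be the Bergman kernel of $\Omega$ on the diagonal. We
normalize the Bergman metric by $g(X,Y) = \frac{i}{n+1} (\partial
\overline{\partial} \log K)(X , J Y)$. Fefferman's theorem (cf.
\cite{kn:Fef} and \cite{kn:BoSj}) states that
\[ K = \frac{a}{\rho^{n+1}} + b \, \log \rho , \qquad a, b \in
C^\infty (\overline{\Omega}), \qquad a > 0 \;\; {\rm on} \;\; M. \]
For $n \geq 2$ the function $\rho^{n+1} \log \rho$ is $C^2$ up to the
boundary. Hence
\begin{equation}\label{e:u}
u = \frac{1}{n+1} \, \log (\rho^{n+1} K) \in C^2 (\overline{\Omega}),
\end{equation}
and this is all we shall use. Error terms below are uniform on
$V \setminus M$.

\begin{lemma}\label{l:1}
Let $R$, $\alpha$ be $2$-forms and $\beta$ a $1$-form, all ${\rm
Ad}(F)$-valued and smooth on $V$. Then
\begin{align}
\langle R , \alpha \rangle_g & = \rho^2 \, \{ \langle R , \alpha
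\rangle_H + O(\rho ) \} , \label{e:a} \\
\langle R , d \varphi \wedge \beta \rangle_g & = \rho^3 \, \{ \langle
i_N R , \beta \rangle_H + O(\rho^{1/2}) \} , \label{e:b} \\
d \, {\rm vol}(g) & = \frac{1 + O(\rho )}{(n-1)! \; \rho^{n+1}} \; d
\varphi \wedge \Psi . \label{e:c}
\end{align}
\end{lemma}

{\em Proof}. Applying $i \, \partial \overline{\partial}$ to
$\frac{1}{n+1} \log K = - \log \rho + u$ gives
\[ \frac{i}{n+1} \, \partial \overline{\partial} \log K = \frac{d
\theta}{\rho} + \frac{d \varphi \wedge \theta}{\rho^2} + i \, \partial
\overline{\partial} u . \]
Let $q(X) = \frac{1}{2} \, d \varphi (X)^2 + 2 \, \theta (X)^2$ and
let $|X|$ be the Euclidean length. By (\ref{e:J}) and (\ref{e:u}),
\[ g(X,X) = \frac{G(X,X)}{\rho} + \frac{q(X)}{\rho^2} + O(|X|^2 ). \]
We compare $g$ with the metric
\[ g_0 (X,X) = \frac{G(X_H , X_H )}{\rho} + \frac{q(X)}{\rho^2} \, .
\]
By (\ref{e:TN}), $G(X,X) - G(X_H , X_H ) = G(X - X_H , X - X_H ) =
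O(q(X))$. Both $q(X)/\rho$ and $|X|^2$ are $O(\rho ) \, g_0 (X,X)$,
hence
\begin{equation}\label{e:g0}
g(X,X) = (1 + O(\rho )) \, g_0 (X,X).
\end{equation}

For $g_0$ the three formulae are read off from the orthonormal frame
\[ \frac{\rho}{\sqrt{2}} \, N , \quad \frac{\rho}{\sqrt{2}} \, T ,
\quad \sqrt{\rho} \, X_1 , \; \cdots , \; \sqrt{\rho} \, X_{2n-2} \, .
\]
In (\ref{e:a}) the pairs $(X_a , X_b )$ contribute $\rho^2 \langle R ,
\alpha \rangle_H$ and the other pairs $O(\rho^3 )$. In (\ref{e:b})
only pairs containing $N$ contribute. As $d \varphi (N) = 2$, the
pairs $(N , X_a )$ give $\rho^3 \langle i_N R , \beta \rangle_H$,
while $(N,T)$ gives $O(\rho^4 )$. For (\ref{e:c}), the value of $d
\varphi \wedge \Psi$ on the frame is $(n-1)! \, \rho^{n+1}$.

By (\ref{e:g0}) the eigenvalues of $g$ with respect to $g_0$ are $1 +
O(\rho )$. So replacing $g_0$ by $g$ multiplies the volume form by $1
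+ O(\rho )$, and changes the inner product of two $2$-forms by $O(\rho
)$ times the product of their $g_0$-norms. The $g_0$-norms of $R$ and
$\alpha$ are $O(\rho )$ and that of $d \varphi \wedge \beta$ is
$O(\rho^{3/2})$. The changes in (\ref{e:a}) and (\ref{e:b}) are thus
$O(\rho^3 )$ and $O(\rho^{7/2})$, respectively. Q.e.d.

\medskip
{\em Proof of Theorem $\ref{t:1}$}. Extend $\beta$ to a smooth ${\rm
Ad}(F)$-valued $1$-form on $U$ and set
\[ A(\delta ) = \int_{M_\delta} \langle R^D , d^D \beta \rangle_H \,
\Psi , \qquad B(\delta ) = \int_{M_\delta} \langle i_N R^D , \beta
\rangle_H \, \Psi . \]
These functions are continuous on $[0 , \delta_0 ]$. The pullbacks of
$R^D$ and $d^D \beta$ to $M$ are $R^{D_b}$ and $d^{D_b} \beta$, so by
(\ref{e:var}) the identity to be proved is $A(0) = (n-2) B(0)$.

Fix $\chi \in C^\infty_0 ((1,2))$ with $\chi \geq 0$ and $\chi
\not\equiv 0$. For $0 < \epsilon < \delta_0 /2$ the form $\eta = \chi
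(\rho /\epsilon ) \, \beta$ has compact support in $\Omega$, and
\[ d^D \eta = \chi (\rho /\epsilon ) \, d^D \beta - \epsilon^{-1}
\chi^\prime (\rho /\epsilon ) \, d \varphi \wedge \beta . \]
We insert this into (\ref{e:ym}), use Lemma \ref{l:1}, and integrate
first over the level sets $\rho = \epsilon s$. After multiplication by
$(n-1)! \, \epsilon^{n-2}$ the result is
\[ \int_1^2 \left\{ \chi (s) \, s^{1-n} A(\epsilon s) - \chi^\prime
(s) \, s^{2-n} B(\epsilon s) \right\} d s = O(\epsilon^{1/2}). \]
Letting $\epsilon \to 0$ and integrating by parts,
\[ A(0) \int_1^2 \chi \, s^{1-n} \, d s = B(0) \int_1^2 \chi^\prime \,
s^{2-n} \, d s = (n-2) \, B(0) \int_1^2 \chi \, s^{1-n} \, d s . \]
The last integral is positive, and (\ref{e:main}) follows.

If $n = 2$, or if $i_N R^D = 0$ on $H(M)$, the right hand side of
(\ref{e:main}) vanishes for every $\beta$, so $D_b$ is a pseudo
Yang-Mills field. Conversely, let $n \geq 3$ and let $D_b$ be a pseudo
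Yang-Mills field. Taking for $\beta$ the pullback of $i_N R^D$ to $M$
gives $\int_M \langle i_N R^D , i_N R^D \rangle_H \, \Psi = 0$, that
is $i_N R^D = 0$ on $H(M)$. Q.e.d.

\medskip
The computations in \cite{kn:BDU} are carried out with the particular
defining function $- K^{-1/(n+1)} = e^{-u} \varphi$. Theorem \ref{t:1}
covers this choice. Indeed its statement involves a defining function
only through the differential along $M$, and $e^{-u} \varphi$ has the
same differential along $M$ as a smooth defining function, because
$u|_M = \frac{1}{n+1} \log a$ is smooth.

Let $\Lambda_\theta R = \sum_{k=1}^{n-1} R(X_{2k-1} , X_{2k})$ be the
trace of a $2$-form with respect to the Levi form. The following is
stated in Corollary 1 of \cite{kn:BDU} under the additional assumption
$i_N R^D = 0$.

\begin{corollary}\label{c:1}
The boundary values of any Yang-Mills field $D \in \mathcal{C}(F,h)$
on $(\Omega , g)$ satisfy $\Lambda_\theta R^{D_b} = 0$.
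\end{corollary}

{\em Proof}. Take $\beta = \theta \otimes S$ with $S = \Lambda_\theta
R^{D_b}$. On $H(M)$ one has $\beta = 0$ and $d^{D_b} \beta = d \theta
\otimes S$. Then (\ref{e:main}) and (\ref{e:var}) yield $\int_M
\langle S , S \rangle \, \Psi = 0$. Q.e.d.

\section{A Yang-Mills field on a Reinhardt domain}
We now prove Theorem \ref{t:2}. On $U = (\mathbb{C} \setminus \{ 0
\})^2$ we write $z_j = e^{x_j + i y_j}$ and set
\[ \varphi = x_1^2 + x_2^2 - 1, \qquad \Omega = \{ z \in U : \varphi
(z) < 0 \} . \]
Then $\Omega$ is a bounded domain with smooth boundary and
$\overline{\Omega} \subset U$. One has $\theta = \sum_j x_j \, d y_j$
and $G = \sum_j (d x_j^2 + d y_j^2 )$, so $\Omega$ is strictly
pseudoconvex. Along $M$,
\[ T = \sum_j x_j \, \frac{\partial}{\partial y_j} \, , \qquad N =
\sum_j x_j \, \frac{\partial}{\partial x_j} \, . \]
In $F = U \times \mathbb{C}$, with the standard Hermitian metric $h$,
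consider
\[ D = d + i \, x_1 \, d x_2 \in \mathcal{C}(F,h), \qquad R^D = i \, d
x_1 \wedge d x_2 \, . \]

The rotations $y_j \mapsto y_j + c_j$ are unitary maps preserving
$\Omega$, so $K$ is a function of $(x_1 , x_2 )$ alone. Therefore
\[ g = \sum_{j,k} g_{jk}(x) \, (d x_j \otimes d x_k + d y_j \otimes d
y_k ) \]
for some real symmetric matrix $[g_{jk}]$. The planes spanned by $\{ d
x_1 , d x_2 \}$ and $\{ d y_1 , d y_2 \}$ are orthogonal, and $d x_1
\wedge d x_2$ and $d y_1 \wedge d y_2$ have the same length. Hence the
Hodge dual of $d x_1 \wedge d x_2$ is $\pm \, d y_1 \wedge d y_2$,
which is closed. As $F$ is a line bundle, this says that $\delta^D R^D
= 0$.

The pullbacks of $d x_1$ and $d x_2$ to $M$ are linearly dependent,
since $x_1^2 + x_2^2 = 1$ there. Thus $R^{D_b} = 0$. In particular
$i_T R^{D_b} = 0$, and $D_b$, being an absolute minimum of
$\mathcal{PYM}$, is a pseudo Yang-Mills field. On the other hand the
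vector field $X = x_1 \, \partial /\partial x_2 - x_2 \, \partial
/\partial x_1$ lies in $H(M)$, and
\[ R^D (N , X) = i \, (x_1^2 + x_2^2 ) = i \]
at every point of $M$. The conclusion is the same for any other
defining function, which only replaces $N$ by a nonzero multiple of
$N$ plus a vector tangent to $M$. Q.e.d.

\end{document}
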